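\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Que}[Thm]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cone}[1]{\langle #1\rangle}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}

\title{Cycles of Francia's flops and\\ derived categories of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

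\begin{abstract}
In every dimension $n \ge 5$ we construct $K$-equivalent smooth complete
toric varieties whose derived categories are not equivalent.
We also show that all toric $K$-equivalences of smooth complete toric
$n$-folds extend to derived equivalences if and only if $n \le 3$.
\end{abstract}

\section{Introduction}

A toric flop induces an equivalence of derived categories.
We ask whether the same holds for an arbitrary toric birational map which
preserves the canonical divisor, and we show that it does not.

A birational map between smooth complete varieties is a
\emph{$K$-equivalence} if the two canonical divisors have the same
pull-back to a common resolution.
Bondal and Orlov \cite{BO} proved that standard flops give derived
equivalences.
Kawamata \cite[Theorem~5.2]{Francia} extended this to toric flops with
arbitrary weights by passing to orbifolds.
His basic example is Francia's flop, with weights $(1,2;1,1,1)$.
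The theorem was generalized to toroidal pairs in \cite{logcrepant}, and to
variations of GIT quotients in \cite{BFK} and \cite{HL}.
These results support the conjecture that $K$-equivalent smooth projective
varieties are derived equivalent (\cite{DK}, \cite{survey}).
The companion conjecture for inequalities of canonical divisors was
recently disproved by Zhang and Zhang \cite{ZZ}.

The theorem on a single toric flop is local over the contracted variety,
so projectivity plays no role in it.
General $K$-equivalences of projective toric varieties are treated in
\cite{toricIII}, where projectivity serves to factor the map into flops.
Without projectivity there may be no such factorization
(\cite{Santos}, \cite{flipgraph}).
But this does not decide whether the derived categories are equivalent,
and to our knowledge that question has remained open.

Our results are Theorems~\ref{main1} and~\ref{main2}.
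Theorem~\ref{main2} gives, for every $n \ge 5$, two $K$-equivalent smooth
complete toric $n$-folds with no equivalence at all between their derived
categories.
Theorem~\ref{main1} concerns equivalences which, like those of
\cite{Francia}, are the identity where the birational map is an
isomorphism.
They always exist in dimension at most $3$, and can fail to exist in every
dimension at least $4$.
We do not know whether $5$ can be replaced by $4$ in Theorem~\ref{main2}.
Our examples are not projective, so they do not contradict the conjecture
for projective varieties.

The idea is as follows.
In \S2 we arrange Francia's flops in a circle, in such a way that each step
becomes possible only after the preceding one.
No step can be taken first, but together they define a $K$-equivalence of
smooth toric $4$-folds.
In \S3 we deform a neighborhood of the exceptional locus so that a point
can travel around the circle any number of times.
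The graph of the deformed map then has infinitely many branches.
In \S4 we show that the kernel of an equivalence extending the map would
deform too, and its support would contain all these branches.
In \S5 and \S6 we add one dimension in order to force every equivalence to
extend the map.

The fan of \S2 is a twisted prism in the manner of Sch\"onhardt
\cite{Schoenhardt}.
Each link of the circle is a pair of Francia's flops on six rays.
The same configuration was used by Fujino and Sato \cite{FS}, together with
a blow-up of a common fixed point, to obstruct factorizations into smooth
flops.
Deforming a kernel together with the varieties is a known method; see
\cite{Toda} and \cite{Lieblich}.

The ground field is $\C$.
We write $D^b(X)$ for the bounded derived category of coherent sheaves.
Functors are exact and $\C$-linear.

\section{A cycle of toric flops}

We follow \cite{CLS} for toric varieties.
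The affine chart of a cone $\sigma$ is $U_\sigma$.
We write $\cone{v_1 \dots v_p}$ for the cone generated by the $v_i$, and
$\sigma * \partial\cone{v_1 \dots v_p}$ for the set of cones generated by
$\sigma$ and all but one of the $v_i$.
A cone of a fan is \emph{inner} if its relative interior lies in the
interior of the support.
When two fans are compared, a cone is \emph{common} if it belongs to both.

For a smooth fan, let $\psi$ be the function which is linear on each cone
and equal to $1$ on the ray generators.
It gives the log discrepancies of toric valuations.
Two smooth fans with the same support define a $K$-equivalence if and only
if they have the same $\psi$.

We shall use the following criterion \cite[\S4.5]{DRS}.
A finite set of full dimensional simplicial cones in a strongly convex
polyhedral cone $C$ is the set of maximal cones of a fan with support $C$
if
\begin{enumerate}
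\item[$(*)$] each facet either lies in $\partial C$ or is shared by exactly
two of the cones, which lie on opposite sides of it, and some general point
is covered exactly once.
\end{enumerate}

Define $u_k \in \Z^2$ by $u_0=(1,0)$, $u_1=(0,1)$ and
$u_{k-1}+u_{k+1}=u_k$.
These are the vertices of a hexagon, and $u_{k+6}=u_k$.
In the lattice $N=\Z^2\oplus\Z\oplus\Z$ with coordinates $(u,h,t)$, put
\[
\begin{aligned}
a_k&=(u_k,0,1), & x_k&=(u_k,1,1), & y_k&=(u_k,2,1), & b_k&=(u_k,3,1),\\
\bar c&=(0,0,1), & c&=(0,1,1), & d&=(0,2,1), & \bar d&=(0,3,1).
\end{aligned}
\]
They generate the cone $C$ over a hexagonal prism.
We have four relations of the type of Francia's flop:
\begin{align}
a_{k+1}+b_{k-1}+c&=a_k+2d, \label{r1}\\
a_{k+1}+b_{k-1}+d&=b_k+2c, \label{r2}\\
a_{k+1}+b_{k-1}+a_k&=c+2x_k, \label{r3}\\
a_{k+1}+b_{k-1}+b_k&=d+2y_k. \label{r4}
\end{align}
Let $\iota$ be the linear involution of $N$ given by
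$u_k \mapsto u_{-k}$ and $h \mapsto 3t-h$.
It exchanges $a_k,x_k,\bar c,c$ with $b_{-k},y_{-k},\bar d,d$.

\begin{Lem}\label{Theta}
Let $\mathcal{T}_k$ consist of the eight cones
\[
\begin{gathered}
\cone{a_ka_{k+1}cd},\quad \cone{a_ka_{k+1}b_{k-1}d},\quad
\cone{a_{k+1}b_{k-1}b_kd},\\
\cone{a_{k+1}b_{k-1}a_kx_k},\quad \cone{a_{k+1}b_{k-1}x_ky_k},\quad
\cone{a_{k+1}b_{k-1}y_kb_k},\\
\cone{a_ka_{k+1}\bar cc},\quad \cone{b_{k-1}b_kd\bar d}.
\end{gathered}
\]
The members of the $\mathcal{T}_k$ are the maximal cones of a fan $\Theta$
with support $C$.
The third cone has multiplicity $2$, and the others are smooth.
\end{Lem}

\begin{proof}
The multiplicities are immediate.
We check $(*)$.
There are twelve kinds of facets not contained in $\partial C$, each shared
by two cones.
The two cones clearly lie on opposite sides for
\[
\cone{a_k\bar cc},\ \cone{a_kcd},\ \cone{b_kd\bar d},\
\cone{a_ka_{k+1}c},\ \cone{a_{k+1}b_{k-1}x_k},\ \cone{a_{k+1}b_{k-1}y_k}.
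\]
For $\cone{a_ka_{k+1}d}$ and $\cone{a_{k+1}b_{k-1}b_k}$ this follows from
\eqref{r1} and \eqref{r4}.
For the rest it follows from the relations below, in which the two opposite
generators are on the left:
\[
\begin{array}{ll}
\cone{a_ka_{k+1}b_{k-1}}: & d+x_k=a_{k+1}+b_{k-1},\\
\cone{a_{k+1}b_{k-1}d}: & 2a_k+b_k=3(a_{k+1}+b_{k-1}-d),\\
\cone{a_kb_{k-1}d}: & 2a_{k+1}+b_{k-2}=a_k-b_{k-1}+3d,\\
\cone{b_{k-1}b_kd}: & a_{k+1}+2\bar d=b_k-b_{k-1}+3d.
\end{array}
\]
Points near a general point of the face $h=0$ are covered once.
\end{proof}

The fan $\iota\Theta$ is obtained by replacing the first three cones of each
$\mathcal{T}_k$ by
$\cone{b_{k-1}b_kcd}$, $\cone{a_{k+1}b_{k-1}b_kc}$ and
$\cone{a_ka_{k+1}b_{k-1}c}$.

\begin{Defn}
Let $\Sigma$ be obtained from $\Theta$ by the six flops \eqref{r4}.
That is, the two maximal cones containing $\cone{a_{k+1}b_{k-1}b_k}$ are
replaced by $\cone{dy_k}*\partial\cone{a_{k+1}b_{k-1}b_k}$.
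Put $\Sigma'=\iota\Sigma$.
Both fans are smooth.
Let $Y$ and $Y'$ be their toric varieties, $T$ the torus, and $U$ the toric
variety of the common cones.
Put $F=Y\setminus U$ and $F'=Y'\setminus U$.
\end{Defn}

The fifth, seventh and eighth cones of $\mathcal{T}_k$ are common to
$\Sigma$ and $\Sigma'$.
We give each of the other maximal cones a \emph{label} $l \in \Z/12$.
The cones of label $l$ in $\Sigma$ and $\Sigma'$ form the following sets
$\cC_l$ and $\cC'_l$:
\[
\begin{aligned}
\cC_{2k}&=\{\cone{a_ka_{k+1}cd},\ \cone{a_ka_{k+1}b_{k-1}d},\
\cone{a_ka_{k+1}b_{k-1}x_k}\},\\
\cC_{2k+1}&=\cone{dy_k}*\partial\cone{a_{k+1}b_{k-1}b_k},\\
\cC'_{2k}&=\cone{cx_k}*\partial\cone{a_ka_{k+1}b_{k-1}},\\
\cC'_{2k+1}&=\{\cone{b_{k-1}b_kcd},\ \cone{a_{k+1}b_{k-1}b_kc},\
\cone{a_{k+1}b_{k-1}b_ky_k}\}.
\end{aligned}
\]
We often let $l$ run over $\Z$, with period $12$.
An \emph{edge $ad$} means a cone $\cone{a_id}$, and an \emph{edge $bc$}
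means a cone $\cone{b_ic}$.

\begin{Lem}\label{common}
(1) A cone of $\Sigma$ is not common if and only if it contains some
$\cone{a_kd}$, $\cone{y_kd}$ or $\cone{a_ka_{k+1}b_{k-1}}$.
The sets $F$ and $F'$ are complete of dimension $2$.

(2) A common cone other than $\cone{cd}$ lies in $\partial C$ or is a face
of a common maximal cone.
\end{Lem}

\begin{proof}
The cones listed in (1) are inner and do not occur in $\Sigma'$.
A face of a member of $\cC_{2k}\cup\cC_{2k+1}$ which contains none of them
is contained in $\cone{cd}$, in one of the common maximal cones, or in one
of
\[
\cone{a_ka_{k+1}x_k},\quad \cone{a_kb_{k-1}x_k},\quad
\cone{a_{k+1}b_ky_k},\quad \cone{b_{k-1}b_ky_k}.
\]
These four cones are common and lie in $\partial C$.
\end{proof}

The consecutive steps of the cycle are linked by the smooth cones
\[
\tau_{2k-1}=\cone{a_kb_{k-1}cd},\qquad \tau_{2k}=\cone{a_{k+1}b_{k-1}cd},
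\]
which belong to neither $\Sigma$ nor $\Sigma'$.
Put
\[
D_{2k}=\{a_k,a_{k+1},b_{k-1},x_k,c,d\},\qquad
D_{2k+1}=\{a_{k+1},b_{k-1},b_k,y_k,c,d\}.
\]
Then $\tau_l$ is generated by $D_l\cap D_{l+1}$.
For a generator other than $c,d$, the labels $l$ for which it lies in $D_l$
are consecutive, and there are at most three of them.

\begin{Lem}\label{link}
(1) The sets $\{\tau_{l-1}\}\cup\cC_l$ and $\{\tau_l\}\cup\cC'_l$ define
fans $\Sigma_l$ and $\Sigma'_l$ with the same support and with set of
generators $D_l$.
The interiors of $\tau_{l-1}$ and $\tau_l$ meet.

(2) An inner cone $\sigma\ne\tau_l$ of $\Sigma'_l$ is a face of a member of
$\cC'_l$, and $\sigma\notin\Sigma$.
If it is a face of $\tau_l$, then it contains an edge $bc$ and no edge $ad$.

(3) A face of $\tau_{l-1}$ containing no edge $ad$ belongs to $\Sigma'_l$.
\end{Lem}

The involution $\iota$ sends $\Sigma'_l$ to $\Sigma_{1-l}$ and $\tau_l$ to
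$\tau_{-l}$, so (2) and (3) have symmetric counterparts.

\begin{proof}
The fan $\Sigma_{2k}$ consists of
$\cone{a_kd}*\partial\cone{a_{k+1}b_{k-1}c}$, whose union is convex, and one
cone attached beyond a facet.
The flop \eqref{r1} produces $\tau_{2k}$ and $\cone{a_ka_{k+1}b_{k-1}c}$.
The flop \eqref{r3} then gives $\Sigma'_{2k}$.
Adding $b_{k-1}+c+d$ to both sides of \eqref{r1} gives a point interior to
both $\tau_{2k-1}$ and $\tau_{2k}$.
Odd $l$ follows by applying $\iota$.
This proves (1).

The minimal inner cones of $\Sigma'_{2k}$ are $\cone{cx_k}$ and
$\cone{a_{k+1}b_{k-1}c}$.
Those of $\Sigma'_{2k+1}$ are $\cone{b_kc}$ and $\cone{a_{k+1}b_{k-1}b_k}$.
This gives (2).
For (3), observe that the two facets of $\tau_{l-1}$ containing no edge $ad$
occur in $\Sigma'_l$.
\end{proof}

\begin{Lem}\label{vanishing}
Let $B$ be an algebraic torus, possibly a point.
Then the analytic local cohomology group $H^2_{F\times B}(Y\times B,\cO)$
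is zero.
\end{Lem}

\begin{proof}
It suffices to prove $H^2(Y\times B,\cO)=H^1(U\times B,\cO)=0$.
We use the Stein coverings by the $U_\sigma\times B$.
Holomorphic functions on them are Laurent series which converge absolutely
on $T\times B$.
Sort the characters $\chi$ of $T$ according to the set of ray generators on
which they are negative.
This splits the \v{C}ech complex into a finite direct sum.
As in \cite[Theorem~9.1.3]{CLS}, the summand of $\chi$ has no cohomology in
degree $i\ge1$ if the full simplicial subcomplex on the negative generators
has no reduced cohomology in degree $i-1$.

For $\Sigma$ this subcomplex is empty or contractible, because $C$ is
convex.
It remains to show that the two ends of a non-common negative edge can be
joined by common negative edges.
If $d$ and $y_k$ are negative, then so is one of $a_{k+1},b_{k-1},b_k$ by
\eqref{r4}.
All three are joined to $y_k$ by common edges, and the last two are so
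joined to $d$.
Thus we only need to treat the case where $d$ and $a_k$ are negative.

If $c$ is negative, we use the path $a_k,c,d$.
Otherwise $b_{k-1}$ or $a_{k+1}$ is negative by \eqref{r1}.
In the first case we use $a_k,b_{k-1},d$.
In the second we move to $a_{k+1}$ and repeat.
This stops, because the equality $\sum_{i=0}^5a_i+6d=12c$ shows that not all
the $a_i$ are negative.
\end{proof}

\begin{Rem}\label{nonprojective}
The walls $\cone{a_kb_{k-1}d}$, $\cone{a_{k+1}b_{k-1}d}$ and
$\cone{a_{k+1}y_kd}$ of $\Sigma$ have the relations
\[
a_{k+1}+y_{k-1}=a_k+d,\qquad a_k+y_k+2d=2a_{k+1}+2b_{k-1}
\]
and \eqref{r4}.
Their sum over all $k$ is trivial.
Thus $F$ contains a nonzero effective $1$-cycle which is numerically zero,
and $Y$ is not quasi-projective.
\end{Rem}

\section{Deformation of the birational map}

Choose $\nu_l\in N$ in the interiors of both $\tau_{l-1}$ and $\tau_l$, with
period $12$.
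Let $\epsilon$ be a variable, and let $p_l=\nu_l(\epsilon)\in
T(\C(\epsilon))$ be the value of the one parameter subgroup $\nu_l$.
On $U_{\tau_l}\cong\mathbb{A}^4$, all coordinates of $p_l$ and $p_{l+1}$ are
positive powers of $\epsilon$.
Let $g_l$ be the translation of $U_{\tau_l}$ by $p_{l+1}-p_l$.
It is an automorphism over $\C[\epsilon]$, and
\[
g_l\equiv \text{id} \pmod{\epsilon},\qquad g_l(p_l)=p_{l+1}.
\]
For integers $j\le l$, put $G(j,l)=g_{l-1}\circ\dots\circ g_j$.
This is a birational self-map of $T$ over $\C(\epsilon)$.

We want to use $G(j,l)$ as the transition from label $j$ to label $l$.
This cannot be done on the whole of $Y$, but it can be done on an analytic
neighborhood of $F$.

For a maximal cone $\rho$, let $\Pi_\rho\subset U_\rho\cong\C^4$ be the
closed unit polydisc.
For $p\in Y$, let $L(p)$ be the set of labels $l$ such that $p\in\Pi_\rho$
for some $\rho\in\cC_l$.
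Define $L'(p)$ for $p\in Y'$ in the same way.
Let $V$ be an analytic open neighborhood of $F$ in $Y$, and put
$V'=(V\setminus F)\cup F'$.
The closure of the graph of $Y\dashrightarrow Y'$ is proper over both
factors, so these $V'$ form a basis of open neighborhoods of $F'$ in $Y'$.

\begin{Lem}\label{labels}
Let $V$ be small enough.
Let $p$ be a point of $V$, $V'$ or $V\setminus F$, and let $\Lambda$ be
$L(p)$, $L'(p)$ or $L(p)\cup L'(p)$, respectively.
Then $\Lambda$ is nonempty and is contained in a set of six consecutive
labels.
If $j,l\in\Lambda$ and $j\le i<l\le j+5$, then the cone $\sigma$ of the
orbit of $p$ is a face of $\tau_i$.
\end{Lem}

\begin{proof}
The polydiscs cover a neighborhood of $F$, and those of the common maximal
cones do not meet $F$.
The same holds for $F'$.
Hence $\Lambda\ne\emptyset$.

The generators of $\sigma$ lie in $D_l$ for every $l\in\Lambda$.
If one of them differs from $c$ and $d$, the remaining assertions follow
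from the remarks before Lemma~\ref{link}.

Suppose that $\sigma\subset\cone{cd}$.
Then $\sigma$ is a face of every $\tau_i$, and the $u$-component $u(p)$ of
$-\log|p|\in N_\R/\R\sigma$ is well defined.
If $2k$ or $2k+1$ lies in $\Lambda$, then $u(p)$ lies in the sector
$\cone{u_{k-1}u_{k+1}}$.
A nonzero vector lies in at most three such sectors, and they are
consecutive.
Finally, suppose that $u(p)=0$ and $p\in\Pi_\rho$ for a labelled cone
$\rho$.
Then all coordinates of $p$ except those of $c$ and $d$ have modulus $1$.
Such points form a compact set disjoint from $F$ and $F'$, and we remove it
from $V$ and $V'$.
\end{proof}

\begin{Defn}
Put $A_m=\C[\epsilon]/(\epsilon^{m+1})$.
For a face $\sigma$ of $\tau_i$, the map $g_i$ induces an automorphism of
the ringed space $(U_\sigma,\cO\otimes A_m)$ which fixes every point.
Near $p\in V$, take one copy of $\cO\otimes A_m$ for each $l\in L(p)$, the
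\emph{chart of label $l$}.
Identify these charts by the maps $G(j,l)$ with $0\le l-j\le5$.
The identifications are defined and compatible by Lemma~\ref{labels}.
Since $L(q)\subset L(p)$ for $q$ near $p$, they define a complex space
$V_m$, flat over $A_m$, with $V_0=V$.

We define $V'_m$ in the same way.
The third case of Lemma~\ref{labels} gives an isomorphism
\[
f_m: V_m\setminus F\to V'_m\setminus F'.
\]
All these data are compatible as $m$ varies.
\end{Defn}

If $p\in F$, the cone of $p$ has a generator other than $c,d$.
So the chart of label $l$ is also defined near $p$, with the same transition
maps, whenever $p\in U_\rho$ for some $\rho\in\cC_l$.
The same applies to $F'$.

The next proposition says that the formal map $(f_m)$ is not meromorphic.

\begin{Prop}\label{nograph}
There is no sequence of closed analytic subspaces
$Z_m\subset V_m\times_{A_m}V'_m$ such that

(1) $Z_{m+1}\otimes A_m=Z_m$,

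(2) over $V\setminus F$, the space $Z_m$ is the graph of $f_m$, and

(3) $\dim Z_0\le4$.
\end{Prop}

\begin{proof}
Suppose that such a sequence exists.

{\it Step 1}.
The infinitesimal neighborhoods of $F\times F'$ in the spaces
$V_m\times_{A_m}V'_m$ are glued from algebraic charts by algebraic maps.
They are therefore analytifications of proper schemes, and these schemes
form a noetherian formal scheme $\mathfrak{P}$.
By GAGA, the $Z_m$ define a closed formal subscheme
$\mathfrak{Z}\subset\mathfrak{P}$.

The formal scheme $\mathfrak{P}$ is covered by finitely many charts
$\text{Spf }R$, indexed by the pairs $\rho\in\cC_j$, $\rho'\in\cC'_l$.
Here $R$ is the completion of $\cO(U_\rho\times U_{\rho'})[\epsilon]$ along
$F\times F'\times\{0\}$.
Let $J\subset R$ be the ideal of $\mathfrak{Z}$.
By (3),
\begin{equation}\label{dim}
\dim R/J\le5.
\end{equation}

{\it Step 2}.
Let $P_0$ be the generic point of $T$, regarded as a point with values in
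the field $\C(T)(\epsilon)$.
Define $P_i$ for $i\in\Z$ by $P_{i+1}=g_i(P_i)$.
Let $s_1,\dots,s_4$ be the coordinates of $P_0-p_0$ on $U_{\tau_0}$.
For a real number $r\ge0$, let $v_r$ be the monomial valuation of
$\C(s_1,\dots,s_4,\epsilon)$ with
\[
v_r(s_1)=\dots=v_r(s_4)=r,\qquad v_r(\epsilon)=1.
\]
Define $\gamma_i(r)\in N_\R$ by
$\langle\chi,\gamma_i(r)\rangle=v_r(\chi(P_i))$ for all characters $\chi$.
Each $\gamma_i$ is continuous and piecewise affine, with rational
coefficients and finitely many pieces.

On $U_{\tau_i}$, the coordinates of $P_i$ and $P_{i+1}$ differ by elements
of positive valuation.
Therefore:
\begin{equation}\label{sameface}
\parbox{0.82\textwidth}{if one of $\gamma_i(r)$ and $\gamma_{i+1}(r)$ lies
in the relative interior of a face of $\tau_i$, then so does the other.}
\end{equation}

Say that $i$ is \emph{open} at $r>0$ if $\gamma_i(r)$ is interior to
$\tau_i$.
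The index $0$ is always open.
Let $\{j(r),\dots,l(r)-1\}$ be the maximal interval of open indices
containing $0$.
Its length $\lambda(r)=l(r)-j(r)$ may be infinite, and is lower
semicontinuous in $r$.

Assume that $\lambda(r)$ is finite, and write $j=j(r)$, $l=l(r)$.
By \eqref{sameface}, $\gamma_l(r)$ is interior to $\tau_{l-1}$, and it is not
interior to $\tau_l$.
So it lies in the relative interior of an inner cone $\sigma\ne\tau_l$ of
$\Sigma'_l$.
By Lemma~\ref{link}~(2), $P_l$ has a center on $F'$ in a chart of label $l$.
Symmetrically, $P_j$ has a center on $F$ in a chart of label $j$.
If $r$ is rational and $\hat\cO_r$ is the completed valuation ring of $v_r$,
we obtain a morphism
\[
\phi_r=(P_j,P_l,\epsilon):\text{Spf }\hat\cO_r\to\mathfrak{P}.
\]
We call $r$ \emph{good} if $\phi_r$ factors through $\mathfrak{Z}$.

{\it Step 3}.
Keep this notation, and suppose that $\gamma_i(r)\in\tau_i$ for $l\le i<l'$,
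where $l'>l$.
Then $\sigma$ is a face of $\tau_l$, so it contains an edge $bc$ and no edge
$ad$.
By \eqref{sameface}, $\gamma_{l+1}(r)$ lies in the relative interior of
$\sigma$, and $\sigma\in\Sigma'_{l+1}$ by Lemma~\ref{link}~(3).
Continuing in this way, we find that $\sigma$ is a face of
$\tau_l,\dots,\tau_{l'-1}$, that it belongs to $\Sigma'_{l'}$, and that it
contains $\gamma_{l'}(r)$ in its relative interior.

This has two consequences.
First, $l'\le l+2$, because a generator $b_i$ lies in only three consecutive
sets $D_l$.
Second, if $\gamma_{l'}(r)$ lies in a member of $\cC'_{l'}$, then $P_l$ and
$P_{l'}$ correspond under the transition map on $U_\sigma$.
So we may use $P_{l'}$ in place of $P_l$ without changing $\phi_r$.
The symmetric statements hold for $j$.
In particular, by continuity, $\lambda\le\lambda(r)+4$ near $r$.

{\it Step 4}.
Let $\nu=a_1+b_{-1}+c+d$ be the sum of the generators of $\tau_0$.
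Since $g_i\equiv\text{id}$ modulo $\epsilon$, for each fixed $i$ we have
$\gamma_i(r)=r\nu$ for small $r$.
The $u$-component of $\nu$ is $u_0$, which lies only in the sectors of the
labels $-2,\dots,3$.
Hence
\begin{equation}\label{small}
-2\le j(r)<l(r)\le3\quad\text{for small } r>0.
\end{equation}
On the other hand, $P_i$ is regular over $\C(\epsilon)$ at $s=0$, and takes
the value $p_i$ there.
Thus $\gamma_i(r)=\nu_i$ for large $r$, and $\lambda(r)\to\infty$ as
$r\to\infty$.

For an integer $M\ge6$, let $r_M$ be the supremum of the $r$ such that
$\lambda\le M$ on $(0,r]$.
It is a positive rational number.
By semicontinuity and Step 3,
\begin{equation}\label{long}
M-3\le\lambda(r_M)\le M.
\end{equation}

{\it Step 5}.
We prove that $r_M$ is good.
Subdivide $[0,r_M]$ into finitely many intervals $I=[r',r'']$ with rational
ends, in such a way that the following hold.
\begin{enumerate}
\item[(a)] The vectors $(r',r',r',r',1)$ and $(r'',r'',r'',r'',1)$ span a
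smooth cone in $\Z^5$.
\item[(b)] For $|i|\le M+1$, the numerators and denominators of the
coordinates of $P_i$ have valuations which are affine in $r\in I$.
\item[(c)] The integers $j=j(r)$ and $l=l(r)$ are constant in the interior
of $I$, and $\gamma_j(I)\subset\rho$, $\gamma_l(I)\subset\rho'$ for some
$\rho\in\cC_j$, $\rho'\in\cC'_l$.
\end{enumerate}
The cone in (a) defines a smooth toric variety with torus coordinates
$(s,\epsilon)$.
Let $A$ be its local ring at a general closed point $q$ of the orbit of
codimension $2$.
Let $\pi',\pi''\in A$ be equations of the divisors of $v_{r'}$ and
$v_{r''}$.
By (b), every character of $P_j$ or $P_l$ is a unit of $A$ times a Laurent
monomial in $\pi',\pi''$.
By (c), $(P_j,P_l,\epsilon)$ gives a homomorphism
\[
\cO(U_\rho\times U_{\rho'})[\epsilon]\to A.
\]
By Step 3 it induces $\phi_{r''}$, and also $\phi_{r'}$ if $r'>0$.
In particular it extends to a homomorphism from $R$ to the $\pi''$-adic
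completion of $A$.
This completion embeds both in $\hat\cO_{r''}$ and in the completion
$\hat A$ at the maximal ideal.
So $r''$ is good if and only if $J$ maps to zero in $\hat A$.
The same holds for $r'$ if $r'>0$.
It therefore suffices to show that $J$ maps to zero in $\hat A$ for the
first interval, where $r'=0$.

In this case $\pi'$ divides $\epsilon$.
Let $E_m$ be the germ at $q$ of the analytic space $(\pi')^{m+1}=0$.
Through the charts of labels $j$ and $l$, the pair $(P_j,P_l)$ maps $E_m$ to
$V_m\times_{A_m}V'_m$.
A point with $\pi''\ne0$ goes to a point $(p,p)$, where $p\in T$ and the
direction of $-\log|p|$ is close to that of $\nu$.
So $L(p)$ and $L'(p)$ lie in $\{-2,\dots,3\}$, as do $j$ and $l$ by
\eqref{small}.
Hence $f_m$ is given near $p$, in these charts, by $G(j,l)$, which sends
$P_j$ to $P_l$.
By (2), the ideal of $Z_m$ pulls back to an ideal of $E_m$ supported on
$\pi''=0$.
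It is zero, because $\pi''$ is not a zero divisor on $E_m$.
As $m$ is arbitrary, $J$ maps to zero in $\hat A$.

{\it Step 6}.
Take the last interval in Step 5.
Its indices satisfy $l-j\ge M-3$.
Let $\mathfrak{p}\supset J$ be the kernel of $R\to\hat A$.
The coordinates of $P_j$ and $\epsilon$ generate the function field, so they
have nonzero Jacobian in $\hat A$, a power series ring in five variables.
Hence $\dim R/\mathfrak{p}\ge5$, and $\mathfrak{p}$ is a minimal prime of $J$
by \eqref{dim}.
Its contraction to $\cO(U_\rho\times U_{\rho'})[\epsilon]$ is the ideal of
the graph of $G(j,l)$.

There are finitely many charts and finitely many minimal primes.
Letting $M$ grow, we find $G(j,l)=G(j',l')$ with $j\equiv j'$ and
$l\equiv l'$ modulo $12$, and with $e=(l'-j')-(l-j)>0$.
By periodicity $G(l,l+e)=\text{id}$.
Since $12$ divides $e$, every $G(i,i+e)$ is conjugate to this map, so
$P_{i+e}=P_i$ for all $i$.
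Thus the set of open indices at any $r$ has period $e$, and $\lambda(r)$ is
either infinite or less than $e$.
This contradicts \eqref{long} for large $M$.
\end{proof}

\section{Deformation of the kernel}

\begin{Defn}
Let $f:X\dashrightarrow X'$ be a toric $K$-equivalence of smooth complete
toric varieties, and let $X_f\subset X$ be the toric variety of the common
cones.
An equivalence $D^b(X)\to D^b(X')$ \emph{extends} $f$ if it has a kernel
whose restriction to $X_f\times X'$ is the structure sheaf of the graph
of~$f$.
\end{Defn}

\begin{Thm}\label{main1}
Every toric $K$-equivalence between smooth complete toric varieties of
dimension $n$ is extended by an equivalence of derived categories if and
only if $n\le3$.
\end{Thm}

We first collect some facts.
Let $\Phi:D^b(X)\to D^b(X')$ be an equivalence for smooth complete
varieties.
It has a kernel $\cK\in D^b(X\times X')$ by Olander's extension
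\cite{Olander} of Orlov's theorem.
Put $S_x=\Supp\Phi(\cO_x)$.
The following statements are standard (\cite{DK},
\cite[Chapters~3--6]{Huybrechts}).
Once the kernel exists, their proofs do not need projectivity.
\begin{enumerate}
\item[(F1)] $\Phi$ commutes with tensoring by the canonical sheaf.
It induces an isomorphism of anticanonical rings compatible with their
actions on objects.
\item[(F2)] $S_x$ is the fiber of $\Supp\cK$ over $x$.
It is connected, and $K_{X'}$ has degree $0$ on every curve in it.
\item[(F3)] The set $X^\circ$ of points $x$ with finite $S_x$ is open.
Over it, $\cK$ is a shift of a line bundle on the graph of a morphism
$\varphi:X^\circ\to X'$.
If $X^\circ\ne\emptyset$, then $\varphi$ is a $K$-equivalence.
If $y\in X^\circ$ and $x\ne y$, then $\varphi(y)\notin S_x$.
\end{enumerate}

Let $\text{pr}:X\times X'\to X$ be the projection, and put
$\cH=R\text{pr}_*R\mathcal{H}om(\cK,\cK)$.
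Convolution with the inverse kernel gives an equivalence
$D^b(X\times X')\to D^b(X\times X)$ which sends $\cK$ to $\cO_\Delta$.
It is linear over the first factor and compatible with restriction to its
open subsets.
Hence the cohomology sheaves of $\cH$ are
\begin{equation}\label{HKR}
H^i(\cH)\cong\mathcal{E}xt^i(\cO_\Delta,\cO_\Delta)\cong
\textstyle\bigwedge^iT_X.
\end{equation}

The \emph{jump ideal} of a perfect complex, represented locally by a free
complex $(E^\bullet,\partial)$, is generated by the minors of size
$\text{rank }E^0$ of $\partial^{-1}\oplus\partial^0$.
It is independent of the representative and commutes with pull-back
\cite[\S2]{BW}.
It vanishes exactly where the derived fiber has nonzero cohomology in
degree~$0$.
For a Koszul complex it is the ideal generated by the given functions.

\begin{Prop}\label{obstruction}
Let $B$ be an algebraic torus, possibly a point.
Let $X$ and $X'$ be smooth complete varieties containing $Y\times B$ and
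$Y'\times B$ as open subsets.
There is no equivalence $D^b(X)\to D^b(X')$ such that

(1) over $U\times B$, its kernel is the structure sheaf of the graph of the
inclusion $U\times B\to X'$, and

(2) $S_{(y,z)}\subset F'\times\{z\}$ for all $(y,z)\in F\times B$.
\end{Prop}

\begin{proof}
Suppose that $\cK$ is such a kernel.
We work in the analytic category, on
\[
\Omega_m=(V_m\times B)\times_{A_m}(V'_m\times B).
\]
Let $\Omega_m^\circ$ be the open part over $(V\setminus F)\times B$.
The support of $\cK$ over $V\times B$ lies in $\Omega_0$.
By relative GAGA,
\[
\Ext^i_{\Omega_0}(\cK,\cK)=H^i(V\times B,\cH),\qquad
\Ext^i_{\Omega_0^\circ}(\cK,\cK)=H^i((V\setminus F)\times B,\cH).
\]
These groups vanish for $i<0$.
Since $F$ has codimension $2$, a locally free sheaf has no cohomology with
support in $F\times B$ in degrees $0$ and $1$.
Together with \eqref{HKR} and Lemma~\ref{vanishing}, this gives
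$H^2_{F\times B}(V\times B,\cH)=0$.
Therefore restriction from $\Omega_0$ to $\Omega_0^\circ$ is surjective on
$\Ext^1(\cK,\cK)$ and injective on $\Ext^2(\cK,\cK)$.

We use the deformation theory of complexes on ringed spaces (\cite{Stacks};
cf.\ \cite[\S3]{Lieblich}).
For a square zero extension with ideal $I$, a perfect complex $E$ lifts if
and only if a class in $\Ext^2(E,E\otimes^LI)$ vanishes.
If it lifts and $\Ext^{-1}(E,E)=0$, then the classes of lifts form a torsor
under $\Ext^1(E,E\otimes^LI)$.
The lifts are perfect, and these constructions commute with restriction to
open subsets.

We construct successive lifts $\cK_m$ of $\cK$ to $\Omega_m$ whose
restriction to $\Omega_m^\circ$ is the structure sheaf of the graph of
$f_m\times\text{id}_B$.
Suppose that $\cK_m$ is given.
It has no negative self-extensions, by d\'evissage, and the groups which
govern its lifts are $\Ext^i(\cK,\cK)$ for $i=1,2$.
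The graph of $f_{m+1}\times\text{id}_B$ gives a lift on
$\Omega_{m+1}^\circ$.
By the injectivity on $\Ext^2$, a lift exists on $\Omega_{m+1}$.
By the surjectivity on $\Ext^1$, we can choose it to restrict to the given
one.

Now restrict $\cK_m$ to the fiber over $(1,1)\in B\times B$, and let $Z_m$ be
the subspace defined by its jump ideal.
Conditions (1) and (2) of Proposition~\ref{nograph} hold.
So does (3), because $Z_0$ is contained as a set in the union of the graph
and $F\times F'$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
For $n\le3$ we recall a well known argument.
If $n\le2$, the map is an isomorphism.
If $n=3$, the two fans give triangulations of the surface $\psi=1$ whose
vertices are all its lattice points.
The common edges cut this surface into planar regions.
In each region the two triangulations are connected by exchanges of
diagonals which preserve the common edges, since both can be so transformed
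into a constrained Delaunay triangulation \cite{LL}.
Each exchange is an Atiyah flop away from $X_f$.
The corresponding equivalences of \cite{BO} are local over the contracted
varieties, and their composite extends $f$.

Let $n=4$.
By \cite{Sumihiro} and toric resolution, $\Sigma$ is a subfan of a smooth
complete fan.
The cones in $\partial C$ are common, so the same new cones complete
$\Sigma'$.
We obtain a $K$-equivalence $f:X\dashrightarrow X'$ with
$X_f=X\setminus F=X'\setminus F'$.
An equivalence extending $f$ would satisfy $S_x\subset F'$ for $x\in F$ by
(F3).
This contradicts Proposition~\ref{obstruction}.

The case $n\ge5$ follows from Theorem~\ref{main2} below.
\end{proof}

\section{Toric degeneration}

In \S6 we shall show that, after some blow-ups, every equivalence is given
by the birational map along the faces of the common maximal cones.
The cone $\cone{cd}$ is not such a face in dimension $4$.
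We remedy this by a degeneration over $\PP^1$, in which the six sectors of
the prism are pulled away from its axis.

In $\tilde N=N\oplus\Z$, with coordinates $(u,h,t,\beta)$, put
\[
\begin{gathered}
w_k=(u_k,0,0,1),\qquad w_*=(0,0,0,1),\qquad w_\infty=-w_*,\\
o_k=(u_{k-1}+u_k,0,0,1),\qquad e=(0,1,0,0).
\end{gathered}
\]
Extend $\iota$ by $\iota(w_*)=w_*$.
Let $\mu_k$ be the linear form in $u$ which equals $1$ on $u_{k-1}$ and
$u_k$, and put $\ell_k=t+\beta-\mu_k$.
The cone generated by $C$ and the $w_k$ is
\[
\tilde C=\{\beta\ge0,\ 0\le h\le3t,\ \ell_k\ge0\text{ for all }k\}.
\]
The facets shared by $\mathcal{T}_{k-1}$ and $\mathcal{T}_k$ form the set
\[
\mathcal{W}_k=\{\cone{a_k\bar cc},\ \cone{a_kcd},\ \cone{a_kb_{k-1}d},\
\cone{b_{k-1}d\bar d}\}.
\]

\begin{Lem}\label{Cayley}
The following are the maximal cones of a fan $\tilde\Theta_0$ with support
$\tilde C$:
\[
\begin{array}{ll}
\cone{\sigma,w_k}, & \sigma\in\mathcal{T}_k,\\
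\cone{\sigma,w_{k-1},w_k}, & \sigma\in\mathcal{W}_k,\\
\cone{\sigma,w_{k-1},w_k,w_*}, &
\sigma\in\{\cone{\bar cc},\cone{cd},\cone{d\bar d}\}.
\end{array}
\]
A cone of $\tilde\Theta_0$ containing no edge $ad$ belongs to
$\iota\tilde\Theta_0$.
\end{Lem}

\begin{proof}
We check $(*)$.
We have
\begin{equation}\label{delta}
w_k-w_{k-1}=a_k-b_{k-1}-3c+3d.
\end{equation}
Compare this with $a_{k+1}=a_k-b_{k-1}-c+2d$ and $b_k=a_k-3c+3d$.
We see that $w_k-w_{k-1}$ points across each member of $\mathcal{W}_k$ from
$\mathcal{T}_{k-1}$ into $\mathcal{T}_k$.
Together with Lemma~\ref{Theta}, this settles the facets
$\cone{\sigma,w_k}$ with $\sigma$ inner in $\Theta$.
The other facets of the cones of the first kind lie in $\beta=0$, $h=0$,
$h=3t$, $\ell_k=0$ or $\ell_{k+1}=0$.

Modulo $w_{k-1}$ and $w_k$, the members of $\mathcal{W}_k$ triangulate the
cone over the rectangle with vertices $\bar c,a_k,b_{k-1},\bar d$.
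Three sides of the rectangle give facets in $\partial\tilde C$.
The fourth side gives facets shared with the cones of the third kind.
The form $\mu_k-\beta$ vanishes on these facets and separates $w_*$ from
$a_k$ and $b_{k-1}$.
The remaining facets of the cones of the third kind are shared by two such
cones on opposite sides, or lie in $h=0$ or $h=3t$.
Points near a general point of $C$ are covered once.

For the last assertion, note that $\iota\tilde\Theta_0$ is obtained from
$\iota\Theta$ by the same rule.
The two middle members of $\mathcal{W}_k$ are replaced by
$\cone{a_kb_{k-1}c}$ and $\cone{b_{k-1}cd}$.
In $\mathcal{T}_k$ and in $\mathcal{W}_k$, the faces containing no edge $ad$
are faces of the corresponding new cones.
\end{proof}

By \eqref{delta}, the cone $\cone{\kappa_k,d}$ with
$\kappa_k=\cone{a_kb_{k-1}w_{k-1}w_k}$ has multiplicity $3$.
We attach further cones in order to remove it by flops.
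Put
\[
\begin{aligned}
\cA_k&=\{\cone{b_{k-1},\,w_k,\,w_{k-1}+ie,\,w_{k-1}+(i+1)e}\mid i=0,1\},\\
\cA'_k&=\{\cone{a_k,\,w_{k-1},\,w_k-ie,\,w_k-(i+1)e}\mid i=0,1\}
=\iota\cA_{1-k}.
\end{aligned}
\]

\begin{Lem}\label{attach}
The following are the maximal cones of a fan $\tilde\Theta$:
\begin{enumerate}
\item[(i)] the maximal cones of $\tilde\Theta_0$ containing neither $\bar c$
nor $\bar d$;
\item[(ii)] $\cone{\sigma,w_\infty}$ for the maximal cones $\sigma$ of
$\Theta$;
\item[(iii)] $\cone{\alpha,d}$ for $\alpha\in\cA_k$, and $\cone{\alpha,c}$
for $\alpha\in\cA'_k$;
\item[(iv)] $\cone{\alpha,o_k}$ for
$\alpha\in\cA_k\cup\cA'_k\cup\{\kappa_k\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The cones (i) and (ii) clearly form a fan.

Put $\eta_k=\cone{b_{k-1}dw_{k-1}w_k}$, a face of a cone (i).
The two cones $\cone{\alpha,d}$ with $\alpha\in\cA_k$ triangulate
$\eta_k^+=\cone{\eta_k,w_{k-1}+2e}$.
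A point of $\eta_k^+\setminus\eta_k$ has $\beta>0$, and has the form $z+se$
with $z\in\eta_k$ and $s>0$.
Since $e=\bar d-d$, it either lies in $\cone{\eta_k,\bar d}$ with a positive
coefficient of $\bar d$, or satisfies $h>3t$.
So it lies in no cone (i) or (ii).
By the symmetric statement, it lies in no cone coming from any $\cA'_i$.

Projection along $e$ to $h=3t$ maps $\eta_k^+$ onto the cone
$\cone{b_{k-1}\bar dw_{k-1}w_k}$ of $\tilde\Theta_0$.
It follows that $\eta_k^+\cap\eta_{k+1}^+=\cone{dw_k}$, and that non-adjacent
cones $\eta_k^+$ meet in $\cone{d}$.
Thus (i)--(iii) form a fan.

All the $\ell_i$ are nonnegative on the cones (i) and (iii), and $\ell_k$
vanishes on the cones $\alpha$ in (iv).
We have $\ell_k(o_k)=-1$ and $\ell_i(o_k)\ge0$ for $i\ne k$.
Hence a point of $\cone{\alpha,o_k}\setminus\alpha$ lies only in cones having
$o_k$ as a generator.
This proves the lemma.
\end{proof}

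\begin{Prop}\label{fivefold}
There are smooth complete fans $\Xi$ and $\Xi'$ in $\tilde N$, with subfans
$\tilde\Sigma$ and $\tilde\Sigma'$ of equal support, such that:

(1) $\Xi\setminus\tilde\Sigma=\Xi'\setminus\tilde\Sigma'$, and both fans have
$\psi=t+|\beta|$ on the support of $\tilde\Sigma$;

(2) the cones of $\tilde\Sigma$ and $\tilde\Sigma'$ in $\beta=0$ form
$\Sigma$ and $\Sigma'$;

(3) every common cone of $\Sigma$ and $\Sigma'$ is a face of a common maximal
cone of $\Xi$ and $\Xi'$.
\end{Prop}

\begin{proof}
The singular maximal cones of $\tilde\Theta$ are
$\cone{a_{k+1}b_{k-1}b_kd,z}$ for $z=w_k,w_\infty$, of multiplicity $2$, and
$\cone{\kappa_k,z}$ for $z=d,o_k$, of multiplicity $3$.
We perform the flop \eqref{r4}, joined with $z=w_k,w_\infty$.
Then we perform successively the two flops
\[
\begin{aligned}
b_{k-1}+2w_{k-1}+w_k&=a_k+3(w_{k-1}+e),\\
b_{k-1}+(w_{k-1}+e)+w_k&=a_k+2(w_{k-1}+2e),
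\end{aligned}
\]
each joined with $z=d,o_k$.
In each case, let $I$ and $I'$ be the sets of generators on the left and on
the right.
The flop replaces $\cone{I,z}*\partial\cone{I'}$ by
$\cone{I',z}*\partial\cone{I}$ for the two values of $z$.
These values lie on opposite sides of the span of the relation, so only
inner cones are changed.

The multiplicity of each cone involved is the coefficient of the omitted
generator.
So the first displayed flop replaces multiplicities $1,3$ by $1,2,1$, and the
second replaces $1,2$ by $1,1,1$.
We obtain a smooth fan $\tilde\Sigma$, and we put
$\tilde\Sigma'=\iota\tilde\Sigma$.
Assertion (2) and the formula for $\psi$ are clear.

The support of $\tilde\Theta$ is invariant under $\iota$.
By Lemma~\ref{Cayley}, a cone of $\tilde\Theta$ which is not in
$\iota\tilde\Theta$ contains an edge $ad$.
Such an edge is inner in $\Theta$, and every cone of $\tilde\Theta_0$
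containing it was kept in (i).
Hence it is inner in $\tilde\Theta$.
Therefore the non-inner cones of $\tilde\Sigma$ and $\tilde\Sigma'$ are the
same.
Complete $\tilde\Sigma$ to a smooth complete fan $\Xi$.
The same new cones complete $\tilde\Sigma'$ to a fan $\Xi'$, and (1) holds.

We check (3) by Lemma~\ref{common}~(2).
A cone in $\partial C$ is not inner in $\tilde\Sigma$, so it is a face of a
new maximal cone.
A common maximal cone $\sigma$ of $\Sigma$ and $\Sigma'$ is a face of
$\cone{\sigma,w_\infty}$.
Finally, $\cone{cd}$ is a face of $\cone{cdw_{k-1}w_kw_*}$.
\end{proof}

\section{Inequivalent derived categories}

\begin{Thm}\label{main2}
For every $n\ge5$, there are smooth complete toric varieties $X$ and $X'$ of
dimension $n$ with a toric $K$-equivalence $f:X\dashrightarrow X'$ such that
$D^b(X)$ and $D^b(X')$ are not equivalent.
\end{Thm}

\begin{proof}
{\it Step 1}.
Let $X_0$, $X'_0$ and $W'$ be the products of $(\PP^1)^{n-5}$ with the toric
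varieties of $\Xi$, $\Xi'$ and $\tilde\Sigma'$, respectively.
By Proposition~\ref{fivefold}, the coordinate $\beta$ gives a morphism
\[
\theta:W'\to(\PP^1)^{n-4},
\]
and $-K_{W'}$ is the pull-back of an ample divisor.
The inverse image of the torus $B$ of $(\PP^1)^{n-4}$ is $Y'\times B$.
Likewise $Y\times B$ is open in $X_0$.

For each common maximal cone $\sigma=\cone{e_1\dots e_n}$, put
$v=\sum e_j$ and $v_i=v-e_i$.
We make the star subdivision at $v$, and then, for each $i$, successively at
\[
v+v_i,\quad v+2v_i,\quad\dots,\quad v+M_{\sigma,i}v_i.
\]
Each step blows up a common fixed point.
We obtain a $K$-equivalence $f:X\dashrightarrow X'$ of smooth complete toric
varieties.
We denote their torus by $\mathbb{T}$.

Let $\sigma_i$ be the maximal cone generated by $v+M_{\sigma,i}v_i$ and the
$e_j$ with $j\ne i$.
Of the $n$ invariant curves through its fixed point, $n-1$ are lines in the
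last exceptional divisor and have canonical degree $1-n$.
The canonical degree of the remaining curve grows with $M_{\sigma,i}$.
If all the $M_{\sigma,i}$ are large, we therefore have:
\begin{enumerate}
\item[(a)] $K_{X'}$ has nonzero degree on every invariant curve through the
fixed point of any $\sigma_i$.
\end{enumerate}
We can also arrange:
\begin{enumerate}
\item[(b)] the identity is the only lattice automorphism preserving $\psi$.
\end{enumerate}
Indeed, such an automorphism permutes the ray generators, which are the
lattice points with $\psi=1$.
Single out one $\sigma$, and fix the numbers belonging to the other cones.
Let $M_0$ be the number of generators other than the points $v+jv_i$,
$j\ge1$, of $\sigma$.
Choose $M_{\sigma,1}>M_0+n$ and $M_{\sigma,i+1}>M_{\sigma,i}+M_0$.
The line $v+\R v_i$ contains between $M_{\sigma,i}$ and $M_{\sigma,i}+M_0$
generators, while any other line contains at most $M_0+n$.
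So the automorphism preserves each of these lines and fixes $v$.
More generators lie on one side of $v$ than on the other, so it fixes each
$v_i$, and it is the identity.

Suppose now that $\Phi:D^b(X)\to D^b(X')$ is an equivalence, with kernel
$\cK$.

{\it Step 2}.
We claim that $X^\circ\ne\emptyset$, and that we may assume $\varphi=f$ in
(F3).

Let $s$ be the anticanonical section of $X$ whose divisor is the toric
boundary, and let $s'$ correspond to it under (F1).
The degree zero part of the anticanonical ring localized at $s$ is
$\cO(\mathbb{T})$.
So we obtain a morphism $\{s'\ne0\}\to\mathbb{T}$.
It is birational, because $-K_{X'}$ is big.
By (F1), $S_x$ lies in its fiber over $x$ for every $x\in\mathbb{T}$.
Hence $S_x$ is a point for general $x$.

Thus $f^{-1}\varphi$ is a $K$-equivalence from $X$ to itself.
It is an isomorphism in codimension $1$, so it lifts to an automorphism of
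the Cox ring and normalizes the linear algebraic group $\text{Aut}^0(X)$, in
which $\mathbb{T}$ is a maximal torus \cite[\S4]{Cox}.
Maximal tori are conjugate.
After composing $\Phi$ with an automorphism of $X$, we may therefore assume
that $f^{-1}\varphi$ normalizes $\mathbb{T}$.
After a further translation, it restricts to a group automorphism of
$\mathbb{T}$.
It preserves log discrepancies, so it is the identity by (b).

{\it Step 3}.
We claim that $\Supp\cK$ is invariant under the diagonal action of
$\mathbb{T}$.

A vector field $\xi$ of this action gives a first order deformation of $\cK$,
hence a class in $\Ext^1(\cK,\cK)=H^1(X,\cH)$.
Since $H^1(X,\cO_X)=0$, this group embeds in $H^0(X,T_X)$ by \eqref{HKR}.
So a class is zero if it vanishes over some nonempty open subset of $X$.
Over a small open subset, $\cK$ is a shift of the structure sheaf of the
graph of $f$, which is invariant under $\xi$.
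The deformation is therefore trivial.
Hence $\xi$ preserves the jump ideals of all shifts of $\cK$.
The union of their zero sets is $\Supp\cK$, and the claim follows.

{\it Step 4}.
Let $x$ be the fixed point of a cone $\sigma_i$.
Then $S_x$ is connected, is invariant under $\mathbb{T}$, and contains
$f(x)$.
If it had positive dimension, it would contain an invariant curve through
$f(x)$, contrary to (a) and (F2).
So $x\in X^\circ$.
As $X^\circ$ is open and invariant, it contains the union $\mathcal{U}$ of
all the charts $U_{\sigma_i}$.
We regard $\mathcal{U}$ as an open subset of both $X$ and $X'$.

Every proper face of a common maximal cone $\sigma$ is a face of some
$\sigma_i$.
By Proposition~\ref{fivefold}~(3), $\mathcal{U}\supset U\times B$.
A line bundle on $U\times B$ extends to $X$.
So after composing $\Phi$ with a shift and a twist, condition (1) of
Proposition~\ref{obstruction} holds.

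{\it Step 5}.
Let $E\subset X'_0$ be the union of the orbits of those cones which are not
faces of common maximal cones.
It is closed, lies in $W'$, and is not affected by the blow-ups.
Moreover $E\cap(Y'\times B)=F'\times B$.
The set $X'\setminus\mathcal{U}$ is the disjoint union of $E$ and a closed
subset of the exceptional locus of $X'\to X'_0$.

Let $x=(y,z)\in F\times B$.
The set $S_x$ is connected, and it avoids $\mathcal{U}$ by (F3).
It meets $F'\times\{z\}$, because $\Supp\cK$ contains the closure of the
graph of $f$.
Hence $S_x\subset E$.
By (F2), $\theta$ contracts every curve in $S_x$, so $\theta(S_x)=\{z\}$.
Thus $S_x\subset F'\times\{z\}$, which is condition (2) of
Proposition~\ref{obstruction}.
This contradicts that proposition.
\end{proof}

\begin{Que}
Are $K$-equivalent smooth complete toric $4$-folds always derived
equivalent?
For the completions of $Y$ and $Y'$, our argument does not exclude a kernel
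which differs from the graph along the surface corresponding to $\cone{cd}$.
\end{Que}

\end{document}
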